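# A short proof that positive contactomorphisms have positive topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahinden proved that if the wrapped Floer homology of a Lagrangian filling grows exponentially, then every positive contactomorphism of the contact boundary has positive topological entropy. His proof passes through V-shaped wrapped Floer homology and three versions of Rabinowitz–Floer homology. We give a short proof that uses only the basic properties of ordinary wrapped Floer homology and Yomdin's theorem. The idea is to extend the $k$-th iterate of the contactomorphism to the filling by cutting off its $k$ factors in $k$ consecutive shells. The proof works for every filled Legendrian, not only for spheres.

## 1. Introduction

Everything is $C^\infty$, and homology has coefficients in $\mathbb Z_2$. Let $(W,\lambda)$ be a Liouville domain of dimension $2n$, with boundary $M$ and contact form $\alpha=\lambda|_M$. Let $L\subset W$ be a compact Lagrangian with Legendrian boundary $\Lambda=L\cap M$ and with $\lambda|_L=0$.

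Let $\iota_a\colon WH^a(W,L)\to WH(W,L)$ be the natural map from wrapped Floer homology below action $a$ to total wrapped Floer homology. The *symplectic growth* of Alves and Meiwes [AM] is
$$
\Gamma^{\rm symp}(W,L)=\limsup_{a\to\infty}\frac1a\log\operatorname{rk}\iota_a\qquad(\log0:=0).
$$

A contact isotopy $(\varphi^t)_{t\in[0,1]}$ of $M$ with $\varphi^0=\mathrm{id}$ has the contact Hamiltonian $h_t$ defined by $h_t\circ\varphi^t=\alpha(\partial_t\varphi^t)$. If $h_t>0$ everywhere, the end point $\varphi^1$ is called a *positive contactomorphism*.

**Theorem.** *Let $\varphi$ be the end point of a contact isotopy of $M$ with $c:=\int_0^1\min_M h_t\,dt>0$. Then*
$$
h_{\rm top}(\varphi)\ \ge\ c\,\Gamma^{\rm symp}(W,L).
$$
*In particular, if $\Gamma^{\rm symp}(W,L)>0$, then every positive contactomorphism of $M$ has positive topological entropy.*

This contains the main theorem of Dahinden's paper [D2, Theorem 1], together with the bound $h_{\rm top}(\varphi)\ge\min h\cdot\Gamma^{\rm symp}$ obtained in its proof. We do not need his assumptions that $\Lambda$ is connected and that its Reeb chords are transverse. Nor do we need $\Lambda$ to be a sphere, as it is in the abstract and the proof of [D2].

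**A remark on the definition.** The arXiv version of [D2] takes $\Gamma^{\rm symp}$ from [AM], but prints $\dim WH^a$ in place of $\operatorname{rk}\iota_a$. The rank is what is meant: the comparison argument of [D2] and the later account [D3] both use images in the total homology. The appendix, which is independent of the proof, shows that the statement would be false with $\dim WH^a$.

### Previous results

Positivity of entropy for all Reeb flows was proved by Macarini and Schlenk [MS] on cosphere bundles of manifolds with exponentially growing loop space homology. Dahinden [D1] extended this to positive contactomorphisms. Alves and Meiwes [AM] treated Reeb flows in the present setting when $\Lambda$ is a sphere, using module structures and a volume argument of Alves [Al]. Fernandes [F] bounded the entropy of Reeb flows by the barcode entropy of wrapped Floer homology, with no sphere hypothesis.

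For positive contactomorphisms in the present setting, the only proof I know is that of [D2], recast in terms of persistence modules in [D3]. It has five stages:

1. Compare $WH$ with V-shaped wrapped Floer homology.
2. Identify the latter with Lagrangian Rabinowitz–Floer homology, by a six-step deformation of perturbed Rabinowitz functionals modelled on [CFO].
3. Construct a time-dependent Rabinowitz–Floer homology and prove its monotonicity.
4. Deform the functional again to change the target Legendrian.
5. Convert chord counts into volume growth and apply Yomdin's theorem.

Recent work of Gong and Hu [GH] bounds a different, fixed-window invariant of contactomorphisms by entropy. It also uses Rabinowitz–Floer theory.

### What is new

Stages 1–4, and the compactness theorems they require, are removed. The new ingredient is the elementary Lemma 1. It extends $\varphi^k$ to a Hamiltonian diffeomorphism of the completed filling in such a way that each point is affected by at most one cut-off. The cut-off map is therefore never iterated, and contributes no entropy. All the Lagrangian intersections we need are then described by the maps $\varphi^j\circ f$, $j<k$, for one fixed map $f$ into $M$.

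The other two lemmas bound these intersections from below and from above. They are of familiar types, and we prove both in full.

- Lemma 2 is a comparison of Hamiltonians in the spirit of [MS]. A scaling argument replaces a generalized maximum principle such as that of [MU].
- Lemma 3 is an averaging argument that goes back to Arnold [Ar]. It appears as the "tomograph" of Çineli, Ginzburg and Gürel [CGG], and in [F, GH].

## 2. Notation and standard facts

The completion $\widehat W$ contains the symplectization $\Sigma=M\times(0,\infty)$, on which $\lambda=r\alpha$. We put $r=0$ outside $\Sigma$, so that $W=\{r\le1\}$. Let $\pi\colon\Sigma\to M$ be the projection. Since $\lambda|_L=0$, the Liouville vector field is tangent to the completed Lagrangian $\widehat L$. Hence
$$
\widehat L\cap\Sigma=\pi^{-1}(\Lambda).\tag{1}
$$
Let $\mathcal S$ be the set of lengths of Reeb chords of $\Lambda$. It is nowhere dense. We fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$, $\chi'>0$ on $(1,2)$, and $\chi=1$ on $[2,\infty)$.

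Hamiltonians may depend on $t\in[0,1]$. We define $X_H$ by $d\lambda(\cdot,X_H)=dH$ and write $\phi_H^t$ for its flow. A *chord* of $H$ is a trajectory $z\colon[0,1]\to\widehat W$ with both ends on $\widehat L$. Its action is $\int z^*\lambda-\int_0^1H_t(z)\,dt$. For a chord in $\Sigma$ this equals
$$
\int_0^1(r\partial_rH_t-H_t)(z(t))\,dt.\tag{2}
$$
We call $H$ *nondegenerate* if $\phi_H^1(\widehat L)$ is transverse to $\widehat L$. We call it *linear of slope* $\mu\in(0,\infty)\setminus\mathcal S$ if $H=\mu r+\text{const}$ outside a compact set. A linear Hamiltonian becomes nondegenerate after a generic small perturbation supported in a fixed compact set.

We use Floer homology only for nondegenerate linear Hamiltonians, and only through the following standard facts. See [AS] and [R, §4], and see [G, §4.2] for the relation between action and slope.

- **(F1)** For $A\le\infty$, the group $HF^A(H)$ is the homology of a complex generated by the chords of action $<A$. Inclusion induces a map $HF^A(H)\to HF(H):=HF^\infty(H)$.
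- **(F2)** If $H\le H'$, there are continuation maps $HF^A(H)\to HF^A(H')$. They commute with the maps in (F1).
- **(F3)** There are natural maps $HF(H)\to WH(W,L)$, compatible with continuation. If $H$ has slope $a$, then $HF(H)\cong WH^a(W,L)$, and this isomorphism identifies the natural map with $\iota_a$.

Fix a Riemannian metric on $M$. Let $P$ be a compact manifold, possibly with boundary, and let $g\colon P\to M$ be smooth. We write $\nu_g$ for the volume measure on $P$ of the pulled-back, possibly degenerate, metric, and put $\operatorname{vol}(g)=\nu_g(P)$.

**Yomdin's theorem** [Y]. *For every diffeomorphism $\varphi$ of $M$ and every smooth $f\colon P\to M$,*
$$
\limsup_{j\to\infty}\frac1j\log\operatorname{vol}(\varphi^j\circ f)\le h_{\rm top}(\varphi).
$$

The theorem is often quoted for submanifolds. That version implies this one: embed $P$ in a sphere and apply it to $\mathrm{id}\times\varphi$ and the graph of $f$.

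## 3. Cutting off in consecutive shells

Let $\varphi^t$ be a contact isotopy with Hamiltonian $h_t$, and write $(\varphi^t)^*\alpha=\kappa_t\alpha$. The flow of $rh_t$ on $\Sigma$ is
$$
(x,r)\mapsto\big(\varphi^t(x),\,r/\kappa_t(x)\big).
$$
Let $\Phi$ be its time-one map, so that $\pi\circ\Phi=\varphi\circ\pi$ with $\varphi=\varphi^1$. From now on, integer superscripts on $\varphi$ and $\Phi$ denote iterates. Put $R=2\max_{t,x}\kappa_t(x)\ge2$, and let $D(x,r)=(x,Rr)$.

For $j\ge0$, let $\psi_j$ be the time-one map of the Hamiltonian $\chi(r/R^j)\,rh_t$ on $\widehat W$. It has three properties.

- **(a)** $\psi_j=\mathrm{id}$ on $\{r\le R^j\}$. Consequently $\psi_j$ preserves $\{r\ge R^j\}$.
- **(b)** $\psi_j=\Phi$ on $\{r\ge R^{j+1}\}$, because trajectories of $rh_t$ that start there stay in $\{r\ge2R^j\}$.
- **(c)** $\psi_j=D^j\psi_0D^{-j}$ on $\Sigma$, because $D^*\lambda=R\lambda$.

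Define
$$
\Psi_k=\psi_0\circ\psi_1\circ\dots\circ\psi_{k-1},\qquad P=\Lambda\times[1,R],\qquad f=\pi\circ\psi_0|_P\colon P\to M .
$$
By (1), $\widehat L$ is the union of $L$, the shells $D^j(P)$ for $0\le j<k$, and the end $\Lambda\times[R^k,\infty)$.

**Lemma 1.** *The map $\Psi_k$ is the identity on $W$ and preserves $\{r\ge1\}$. Moreover,*
$$
\pi\circ\Psi_k\circ D^j=\varphi^j\circ f\quad\text{on }P\quad(0\le j<k),\qquad\qquad \pi\circ\Psi_k=\varphi^k\circ\pi\quad\text{on }\{r\ge R^k\}.
$$

*Proof.* The first sentence follows from (a). By (b) and (a), the map $\psi_{j-1}$ equals $\Phi$ on $\{r\ge R^j\}$ and sends this set into $\{r\ge R^{j-1}\}$. Induction on $j$ gives
$$
\psi_0\circ\dots\circ\psi_{j-1}=\Phi^j\quad\text{on }\{r\ge R^j\}.
$$
The case $j=k$ yields the last formula.

Now let $z=D^jp$ with $p\in P$, so that $R^j\le r(z)\le R^{j+1}$. By (a), the maps $\psi_i$ with $i>j$ fix $z$, and $\psi_j(z)\in\{r\ge R^j\}$. Using (c), we get
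$$
\Psi_k(z)=\Phi^j\psi_j(z)=\Phi^jD^j\psi_0(p).
$$
Apply $\pi$. ∎

## 4. A lower bound for intersections

Call a Hamiltonian $K$ on $\widehat W$ *conical* if $K_t=r\,u_t(x)$ on $\{r\ge r_0\}$, for some $r_0>0$ and some functions $u_t$ on $M$. Put
$$
m(K)=\int_0^1\min_Mu_t\,dt .
$$
This number does not change when the isotopy is reparametrized in time. We can therefore run one isotopy after another, making both stationary near the junction. This shows that *the composition of the time-one maps of conical Hamiltonians $K$ and $K'$ is the time-one map of a conical Hamiltonian with $m=m(K)+m(K')$.*

**Lemma 2.** *A nondegenerate conical Hamiltonian $K$ has at least $\operatorname{rk}\iota_a$ chords, for every $a\in(0,m(K))\setminus\mathcal S$.*

*Proof.* Let $N$ be the number of chords of $K$.

*Step 1: we may assume that $u_t>a$ everywhere.* Since $m(K)>a$, there is a smooth function $\sigma$ with $\sigma(0)=\sigma(1)=0$ and $\sigma'(t)+\min u_t>a$. Replace $\phi_K^t$ by $\phi_G^{\sigma(t)}\circ\phi^t_K$, where $G=\chi(r)r$. The time-one map does not change. For large $r$ the flow of $G$ is the Reeb flow. So the new Hamiltonian $\sigma'(t)G+K_t\circ\phi_G^{-\sigma(t)}$ is conical, and $\min u_t$ has been replaced by $\sigma'(t)+\min u_t$.

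*Step 2: making $K$ linear far away creates only chords of large action.* The Hamiltonian $ru_t$ on $\Sigma$ has no chord. Indeed, its flow commutes with dilations in $r$, so a chord would give a one-parameter family of chords of $K$, contradicting nondegeneracy.

Fix $\mu\notin\mathcal S$ with $\mu>\max u$. For $\rho>0$, define on $\Sigma$
$$
F^\rho_t=r\big(u_t+\chi(r/\rho)(\mu-u_t)\big).
$$
Dilation by $\rho$ conjugates the flow of $F^1$ to that of $F^\rho$ and multiplies actions by $\rho$. Along these flows, $|\frac d{dt}\log r|$ is bounded independently of $\rho$.

Every chord of $F^1$ meets $\{1<r<2\}$, since otherwise it would be a chord of $ru_t$ or of $\mu r$. Hence the chords of $F^1$ form a compact set. By (2), each has action
$$
\int_0^1r^2\chi'(r)(\mu-u_t)\,dt>0 .
$$
So there is $\delta>0$ such that, for every $\rho$, all chords of $F^\rho$ have action at least $\rho\delta$.

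For $\rho>r_0$, let $K^\rho$ equal $K$ on $\{r\le\rho\}$ and $F^\rho$ on $\{r\ge r_0\}$. It is linear of slope $\mu$, and $K^\rho\ge K$. For large $\rho$, no trajectory defined on $[0,1]$ meets both $\{r\le r_0\}$ and $\{r\ge\rho\}$. Then every chord of $K^\rho$ either is one of the $N$ nondegenerate chords of $K$ or has action at least $\rho\delta$.

*Step 3: factoring $\iota_a$.* Take a nondegenerate linear Hamiltonian $H$ of slope $a$. Since $u_t>a$, we can subtract a constant to arrange that $H\le K-1$. Choose $A$ larger than the actions of the finitely many chords of $H$. Then choose $\rho$ as in Step 2 with $\rho\delta>A$.

Let $K'$ be a nondegenerate perturbation of $K^\rho$, with the perturbation supported in a fixed compact set. If it is small enough, then $K'\ge H$, and $K'$ has at most $N$ chords of action $<A$. This is because each chord of $K'$ is close to a chord of $K^\rho$, with nearby action, and exactly one lies near each nondegenerate chord.

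By (F2) and (F3), the map $\iota_a$ is identified with the composition
$$
HF(H)=HF^A(H)\longrightarrow HF^A(K')\longrightarrow HF(K')\longrightarrow WH(W,L).
$$
By (F1), $\operatorname{rk}\iota_a\le\dim HF^A(K')\le N$. ∎

## 5. An upper bound for intersections

Note that $\Lambda$ has codimension $n$ in $M$.

**Lemma 3.** *Let $\varphi$ be a diffeomorphism of $M$ and let $\gamma>h_{\rm top}(\varphi)$. Let $f\colon P\to M$ be a smooth map from a compact $n$-manifold with boundary. Then there are a constant $C$ and a time-one map $\theta$ of a contact vector field such that, for all $j\ge0$, the map $g_j=\theta\circ\varphi^j\circ f$ satisfies*
$$
g_j\pitchfork\Lambda,\qquad g_j(\partial P)\cap\Lambda=\emptyset,\qquad\#g_j^{-1}(\Lambda)\le Ce^{\gamma j}.
$$

*Proof.* A contact vector field can take any prescribed value at a given point. So there are contact vector fields $X_1,\dots,X_d$ that span every tangent space of $M$. For $b\in\mathbb R^d$, let $\theta_b$ be the time-one map of $\sum b_iX_i$. Choose a small closed ball $B$ around $0$ such that $b\mapsto\theta_b(y)$ is a submersion near $B$ for every $y\in M$.

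The $\varepsilon$-neighbourhood $U_\varepsilon$ of $\Lambda$ has volume $O(\varepsilon^n)$. By the submersion property and compactness of $B\times M$, there is $C_1$ such that
$$
\operatorname{Leb}\{b\in B:\theta_b(y)\in U_\varepsilon\}\le C_1\varepsilon^n\qquad\text{for all }y\in M,\ \varepsilon>0.\tag{3}
$$

Let $g\colon P\to M$ be smooth, and put $N_g(b)=\#(\theta_b\circ g)^{-1}(\Lambda)$. By parametric transversality, for almost every $b\in B$ the map $\theta_b\circ g$ and its restriction to $\partial P$ are transverse to $\Lambda$. For the restriction this means that it misses $\Lambda$, since $\dim\partial P<n$.

Fix such a $b$, and let $\ell$ be a common Lipschitz constant for the family $(\theta_{b'})_{b'\in B}$. By transversality, $g$ is an immersion near each of the $N_g(b)$ points of $(\theta_b\circ g)^{-1}(\Lambda)$. Around each of these points take the ball of radius $\varepsilon/\ell$ in the metric pulled back by $g$. The map $\theta_b\circ g$ sends these balls into $U_\varepsilon$. For small $\varepsilon$ they are disjoint, and each has $\nu_g$-measure at least $\varepsilon^n/C_2$, where $C_2$ depends only on $n$ and $\ell$. Thus
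$$
N_g(b)\le C_2\liminf_{\varepsilon\to0}\ \varepsilon^{-n}\,\nu_g\{p\in P:\theta_b(g(p))\in U_\varepsilon\}.
$$
Fatou's lemma, Fubini's theorem and (3) give
$$
\int_BN_g(b)\,db\le C_1C_2\operatorname{vol}(g).
$$

Apply this to the maps $g=\varphi^j\circ f$. By Yomdin's theorem,
$$
\int_B\sum_{j\ge0}e^{-\gamma j}N_{\varphi^j\circ f}(b)\,db\ \le\ C_1C_2\sum_{j\ge0}e^{-\gamma j}\operatorname{vol}(\varphi^j\circ f)<\infty .
$$
So for almost every $b$ the sum under the integral is finite and all the countably many transversality conditions hold. Take $\theta=\theta_b$ for one such $b$, and let $C$ be the value of the sum. ∎

## 6. Proof of the theorem

Let $\gamma>h_{\rm top}(\varphi)$, so that $\gamma>0$. Take $\Psi_k$, $P$ and $f$ from Section 3, and then $\theta$, $C$ and $g_j$ from Lemma 3. Since $f(x,1)=x$, the condition $g_j(\partial P)\cap\Lambda=\emptyset$ gives
$$
\theta\varphi^j(\Lambda)\cap\Lambda=\emptyset\qquad\text{for all }j\ge0.\tag{4}
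$$

We first extend $\theta$ to $\widehat W$. Let $v$ be its contact Hamiltonian, and let $\Theta$ be the time-one map of $\chi(r/\varepsilon)\,rv$. For small $\varepsilon$, the map $\Theta$ sends $\{r\ge\frac12\}$ into $\Sigma$ and satisfies $\pi\circ\Theta=\theta\circ\pi$ there.

By (4) with $j=0$, the set $\widehat L\cap\Theta^{-1}(\widehat L)$ is a compact subset of $\{r<\frac12\}$. Precompose $\Theta$ with a generic Hamiltonian diffeomorphism supported in $\{r<\frac12\}$. Then this intersection becomes transverse, and consists of finitely many points, say $N_0$. The resulting map $\Theta$ is generated by a conical Hamiltonian. Let $m_0$ be its value of $m$. Neither $N_0$ nor $m_0$ depends on $k$.

Each $\psi_j$ is generated by a conical Hamiltonian with $m=c$. Hence $\Theta\circ\Psi_k$ is the time-one map of a conical Hamiltonian $K_k$ with
$$
m(K_k)=kc+m_0 .
$$
The chords of $K_k$ correspond to the points $z\in\widehat L$ with $\Theta\Psi_k(z)\in\widehat L$. Lemma 1 and (1) describe all such points.

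- **On $L$**, we have $\Psi_k=\mathrm{id}$. This gives $N_0$ transverse intersections.
- **On the shell $D^j(P)$**, for $0\le j<k$, we have $\pi\circ\Theta\circ\Psi_k\circ D^j=g_j$. So the intersections correspond to the points of $g_j^{-1}(\Lambda)$, and there are at most $Ce^{\gamma j}$ of them. They lie in the interior of the shell. They are transverse because $g_j\pitchfork\Lambda$ and $\pi$ is a submersion.
- **On the end $\Lambda\times[R^k,\infty)$**, the map $\pi\circ\Theta\circ\Psi_k$ takes values in $\theta\varphi^k(\Lambda)$. By (4) there are no intersections.

Thus $K_k$ is nondegenerate. Lemma 2 gives a constant $C'$, independent of $k$, such that
$$
\operatorname{rk}\iota_a\ \le\ N_0+C\sum_{j<k}e^{\gamma j}\ \le\ C'e^{\gamma k}\qquad\text{for }0<a<kc+m_0 .
$$
The restriction $a\notin\mathcal S$ can be dropped here, because $\operatorname{rk}\iota_a$ is nondecreasing in $a$ and $\mathcal S$ is nowhere dense.

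For large $a$, take $k=\lfloor(a-m_0)/c\rfloor+1$. We obtain $\Gamma^{\rm symp}(W,L)\le\gamma/c$. Letting $\gamma$ decrease to $h_{\rm top}(\varphi)$ proves the theorem. ∎

## Appendix. The rank cannot be replaced by the dimension

This appendix only justifies the remark on the definition in Section 1.

**Proposition.** *There is a pair $(W,L)$ as in Section 1, with $L$ a disc and all Reeb chords of the circle $\Lambda$ transverse, such that $\limsup_{a\to\infty}\frac1a\log\dim WH^a(W,L)>0$, while the time-one Reeb map, a positive contactomorphism, has zero entropy.*

*Proof.* Let $U\subset\mathbb R^2$ be a compact star-shaped domain whose boundary is transverse to the radial vector field. Put
$$
W=(\mathbb R^2/\mathbb Z^2)\times U,\qquad\lambda=p\cdot dq,\qquad L=\{0\}\times U.
$$
The Reeb flow is $(q,p)\mapsto(q+t\,\mathbf n(p),p)$, where $\mathbf n(p)$ is the normal to $\partial U$ with $p\cdot\mathbf n(p)=1$. Its derivative grows at most linearly in $t$, so its entropy is zero.

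A Reeb chord of length $T$ is a point $p\in\partial U$ with $T\mathbf n(p)\in\mathbb Z^2$. It is transverse exactly when the curvature of $\partial U$ at $p$ is nonzero. So all chords are transverse if the tangent has irrational slope wherever the curvature vanishes.

*Construction of $U$.* Start with a smooth convex curve around $0$ that contains the segment $\{(x,1+\sqrt2x):|x|\le1\}$ and has positive curvature elsewhere. We replace the segment by the graph of
$$
y(x)=1+\sqrt2x+\int_{-1}^xw,
$$
for an odd function $w$ defined as follows.

Fix a smooth function $\beta$ that vanishes outside $(0,1)$, equals $1$ on $[\frac13,\frac23]$, and has nonzero derivative elsewhere. Put $\bar\beta=\int\beta\in(0,1)$. For an interval $I$, let $\beta_I$ be the copy of $\beta$ supported on $I$, obtained by an increasing affine change of variable.

For $i\ge1$, let $I_i=[2^{-i-1},2^{-i}]$. Choose a rational number $s_i=m_i/n_i$, with $n_i>0$, such that $|s_i-\sqrt2|\,\|\beta_{I_i}\|_{C^i}<4^{-i}$. Then $n_i\to\infty$. Divide the middle third of $I_i$ into $3^{n_i}$ equal intervals $J$, and set
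$$
w=A_i\beta_{I_i}+\eta_i\sum_J\beta_J\quad\text{on }I_i,\qquad A_i=s_i-\sqrt2-\eta_i\bar\beta .
$$
Choose $\eta_i>0$ so small that $\|w|_{I_i}\|_{C^i}<4^{-i}$. Also require that the four numbers $\sqrt2\pm A_i$ and $\sqrt2\pm(A_i+\eta_i)$ be irrational, which excludes only countably many $\eta_i$. Put $w=0$ on the rest of $[0,1]$, and extend $w$ as an odd function.

Then $w$ is smooth, and the graph agrees with the segment near its ends. We have $y-xy'\in[\frac12,\frac32]$, so the new curve is transverse to the radial field and bounds a star-shaped domain $U$. Where its curvature vanishes, its slope is $\sqrt2$, $\sqrt2\pm A_i$ or $\sqrt2\pm(A_i+\eta_i)$. Hence all Reeb chords are transverse.

*Counting chords.* On each interval $J\subset I_i$ we have $y'-s_i=\eta_i(\beta_J-\bar\beta)$, which has mean zero. So $y-s_ix$ is periodic on the middle third of $I_i$. It has a critical point inside each $J$, with a common critical value $\tau_i=y-xy'\in[\frac12,\frac32]$. At these points the normal has direction $(-m_i,n_i)$. This gives $3^{n_i}$ Reeb chords of the same length $T_i=n_i\tau_i$.

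For small $\varepsilon>0$, the homology in the action window $(T_i-\varepsilon,T_i+\varepsilon)$ has the chords of length $T_i$ as a basis. Indeed, for the usual convex radial Hamiltonians they all have the same action, so there is no differential between them. The long exact sequence of this window gives
$$
\dim WH^{T_i-\varepsilon}+\dim WH^{T_i+\varepsilon}\ \ge\ 3^{n_i}\ \ge\ 3^{2T_i/3}.
$$
Since $T_i\to\infty$, the proposition follows. ∎
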